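\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\END}{\underline{End}}
\DeclareMathOperator{\id}{id}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}^2}

\begin{document}

\title{The size of an ideal need not be an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
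\maketitle

\begin{abstract}
\noindent The size of an ideal $I$ in a noetherian ring $R$ is the exponent of growth of the $I$-quasilength of $R/I^t$. We answer the question whether it is always an integer in the negative. In every prime characteristic there are prime ideals of height two in normal hypersurfaces whose sizes are smaller than three, but arbitrarily close to three. It follows that non-integral sizes occur between $h$ and $h+1$ for every $h \geq 2$, even in complete normal local domains.
\end{abstract}

\tableofcontents


\section{Introduction}

If an ideal $I$ of a ring $R$ is generated by $n$ elements, then the monomials in these elements give a filtration of $R/I^t$ with $O(t^n)$ factors, each of them cyclic and killed by $I$. Often there are much shorter filtrations of this kind. The least possible number of factors is the \emph{quasilength} $\QL_I(R/I^t)$, and its exponent of growth
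\[\size(I) = \inf\bigl\{\gamma \in \mathbb{R}_{\geq 0} : \QL_I(R/I^t) = O(t^\gamma)\bigr\}\]
is the \emph{size} of $I$. For the maximal ideal of a noetherian local ring, quasilength is length, and the existence of the Hilbert--Samuel polynomial shows that the size is an integer, namely the dimension. Is the size of every ideal an integer?

Quasilength was introduced by Hochster and Huneke (\cite{HH}), with a view towards the direct summand conjecture and big Cohen--Macaulay algebras. They compare $\QL_I(R/(x_1^t,\dotsc,x_n^t))$ with $t^n$ for $I=(x_1,\dotsc,x_n)$. The limit of the ratio is called the content, and they show that it is $0$ or $1$ in prime characteristic. This line of work is continued in \cite{HZ} and, recently, in \cite{HS}.

The size is a finer invariant, which was introduced in Jiang's thesis (\cite{Jia}) and is studied in \cite{SQ}. In a noetherian ring it is bounded from above by the arithmetic rank of $I$, i.e.\ the least number of equations defining $V(I)$ as a set. It is bounded from below by the superheight, i.e.\ the largest height of a proper extension of $I$ to a noetherian algebra. Both bounds are integers, and so is the size in all cases where, to our knowledge, it has been computed. For example, it equals the height for primes of coheight one in a regular local ring (\cite[Theorem 3.16]{SQ}). Whether it is always an integer is asked in \cite[Question 4.1(1)]{SQ}.

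We show that it is not (see Theorem \ref{main}):

\begin{intro}
Let $k$ be a field of characteristic $p>0$. For $a \geq 2$ consider the prime ideal $I_a=(x_1,x_2,x_3)$ of height two in the normal domain
\[R_a = k[x_1,x_2,x_3,u_1,u_2,u_3]\big/\bigl((x_1x_2x_3)^{a-1} - x_1^a u_1 - x_2^a u_2 - x_3^a u_3\bigr).\]
Then $\size(I_a)<3$ for all $a$, and $\size(I_a) \to 3$ for $a \to \infty$. In particular, $\size(I_a)$ is not an integer when $a$ is large.
\end{intro}

For $p=2$ one may take $a=6$, in which case $2.41 < \size(I_6) < 2.9992$.

The rings $R_a$ are familiar from the monomial conjecture, and $R_3$ is the hypersurface whose local cohomology in characteristic zero was studied by Roberts (\cite{Rob}). The upper bound in the theorem is the Frobenius argument of \cite{HH} and is not new. Our contribution is the lower bound, where the superheight only gives $2$. We obtain it from $R_a$-modules of finite length which are generated by unusually few elements over $k[x_1,x_2,x_3]$.

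The defining equation of $R_a$ kills the generator $\eta$ of $H^2(\PP,\O(-3))$. We start with a vector bundle $\E$ on $\PP$ which can be deformed, modulo the $p$th power of the parameter, to a bundle twisted by $\eta$. From the tensor products of the iterated Frobenius pullbacks of $\E$ we then build modules on which the $u_i$ act as differential operators. Each tensor factor costs a constant in the number of generators and gains a factor $p$ in the exponent $t$. This is where fractional exponents come from.

Several of these ideas have well-known antecedents. Infinitesimal twists by classes in $H^2(\O)$ are studied in \cite{Tod}, and the control of obstructions on a surface by the trace map is standard (see for instance \cite{dJ}). Tensor products of Frobenius twists go back to Steinberg (\cite{Ste}). A digit-by-digit count of generators, similar to ours, is responsible for the irrational Frobenius complexities found by Enescu and Yao (\cite{EY}). We do not use results from these papers. The only input to the proof is the cohomology of $\PP$, including Serre duality.

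Here is an outline. Section 2 collects what we need about quasilength, vector bundles and differential operators. Section 3 proves the theorem, first the upper and then the lower bound. Section 4 works out the example in characteristic two and treats local rings and larger heights.


\section{Preliminaries}


\subsection{Quasilength}

Rings are commutative and unital, except for rings of endomorphisms. We fix a field $k$ of characteristic $p>0$.

\begin{defi}
Let $I$ be a finitely generated ideal of a ring $R$, and $M$ a finitely generated $R$-module killed by a power of $I$. The \emph{quasilength} $\QL_I(M)$ is the least number of factors in a filtration of $M$ all of whose factors are quotients of $R/I$.
\end{defi}

\begin{rem} \label{basic}
Taking images of filtrations shows that quasilength does not increase when we pass to a quotient module or extend scalars. In particular, $\size(IS) \leq \size(I)$ for every $R$-algebra $S$. Concatenating filtrations shows that quasilength is subadditive in short exact sequences.
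\end{rem}

All our lower bounds will come from the following observation.

\begin{lemma} \label{test}
Let $R$ be a $k$-algebra and $N$ a finite-dimensional $R$-module with $I^t N=0$. Then $\dim_k N \leq \QL_I(R/I^t) \cdot \dim_k (N/IN)$.
\end{lemma}

\begin{proof}
Since $- \otimes_R N$ is right exact, a filtration of $R/I^t$ whose factors are quotients of $R/I$ induces a filtration of $R/I^t \otimes_R N=N$ whose factors are quotients of $N/IN$.
\end{proof}


\subsection{Vector bundles on the plane}

Let $A=k[x_1,x_2,x_3]$ and $K=k[x_1^{\pm 1},x_2^{\pm 1},x_3^{\pm 1}]$, with the standard grading, and put
\[\eta = (x_1x_2x_3)^{-1} \in K.\]
Let $U_1,U_2,U_3$ be the standard affine charts of $\PP=\operatorname{Proj}(A)$. We write $U_{ij}=U_i \cap U_j$ and $U=U_1 \cap U_2 \cap U_3$. A double index $ij$ always runs through $12$, $23$, $31$.

For a vector bundle $\F$ on $\PP$ and an open set $W \supseteq U$ we write $\Gamma_*(W,\F)=\bigoplus_{d \in \mathbb{Z}} \Gamma(W,\F(d))$. We regard it as a graded $A$-submodule of $\Gamma_*(U,\F)=\Gamma_*(\PP,\F) \otimes_A K$. By \v{C}ech theory, $H^2(\F)$ is the quotient of $\Gamma(U,\F)$ by the sum of the three $\Gamma(U_{ij},\F)$. The vanishing of $H^1(\F)$ means that any sections $c_{ij} \in \Gamma(U_{ij},\F)$ with $c_{12}+c_{23}+c_{31}=0$ have the form $c_{ij}=b_j-b_i$ with $b_i \in \Gamma(U_i,\F)$.

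For $N \geq 1$ let $\phi_N : \PP \to \PP$ be the $k$-morphism given by $x_i \mapsto x_i^N$. It is surjective and satisfies $\phi_N^{-1}(U_i)=U_i$, $\phi_N^*\O(1)=\O(N)$ and $\phi_N^*\eta=\eta^N$.

By a \emph{resolution} of a vector bundle we mean a finite left resolution by finite direct sums of line bundles. By Hilbert's syzygy theorem, every surjection from such a sum onto the bundle extends to a resolution. Resolutions are locally split, so that pullbacks and tensor products of resolutions are again resolutions.

\begin{lemma} \label{res}
Let $F_\bullet \to \F$ be a resolution of a vector bundle on $\PP$.
\begin{enumerate}
\item If $H^2(F_1)=0$, then $H^1(\F)=0$.
\item If $H^2(F_2)=0$, then $H^0(F_0) \to H^0(\F)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of $F_0 \to \F$. Since $H^1(F_0)=0$, the space $H^1(\F)$ embeds into $H^2(Z)$. The latter is a quotient of $H^2(F_1)$, because $H^2$ is right exact. This proves the first claim. Applied to the resolution $F_{\geq 1} \to Z$, it gives $H^1(Z)=0$ when $H^2(F_2)=0$, and the second claim follows.
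\end{proof}


\subsection{Differential operators}

Let $V$ be a $K$-module and $V[\tau]=V \otimes_k k[\tau_1,\tau_2,\tau_3]$. For $\alpha \in \mathbb{N}^3$ the divided derivative $\partial^{(\alpha)}$ is defined by $\partial^{(\alpha)}(v\tau^\beta)=\binom{\beta}{\alpha} v\tau^{\beta-\alpha}$. Its \emph{order} is $|\alpha|=\alpha_1+\alpha_2+\alpha_3$. With $e_1,e_2,e_3$ denoting the standard basis vectors, we have
\begin{equation} \label{rules}
\partial^{(\alpha)}\partial^{(\beta)}=\binom{\alpha+\beta}{\alpha}\partial^{(\alpha+\beta)}, \qquad \partial^{(\alpha)}\tau_l-\tau_l\partial^{(\alpha)}=\partial^{(\alpha-e_l)},
\end{equation}
where the last term is zero if $\alpha_l=0$.

Every formal series $\sum_\alpha b_\alpha \partial^{(\alpha)}$ with $b_\alpha \in \End_K(V)$ acts on $V[\tau]$. The operator determines the coefficients: if $b_\alpha \neq 0$ with $|\alpha|$ minimal, then $v\tau^\alpha$ is mapped to $b_\alpha v$. For $c \in K^3$, the series $T_c=\sum_\alpha c^\alpha \partial^{(\alpha)}$ is the translation $P(\tau) \mapsto P(\tau+c)$.

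We write $\exp(z)=\sum_{j<p} z^j/j!$ for the truncated exponential, and $\times$ for the cross product of triples.

\begin{lemma} \label{digits}
Let $y \in K^3$ and put $\delta_j=\sum_{|\alpha|=j} y^\alpha \partial^{(\alpha)}$.
\begin{enumerate}
\item Each $\delta_j$ commutes with multiplication by the components of $y \times \tau$.
\item We have $(\delta_{p^e})^p=0$ for all $e \geq 0$, and for $\lambda \in K$ we have
\[T_{\lambda y}=\prod_{e \geq 0} \exp\bigl(\lambda^{p^e}\delta_{p^e}\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
After adjoining indeterminates $\lambda,\mu$ to $K$, we have $T_{\lambda y}=\sum_j \lambda^j \delta_j$. The substitution $\tau \mapsto \tau+\lambda y$ fixes $y \times \tau$, so the first claim follows by comparing coefficients. In the same way, $T_{\lambda y}T_{\mu y}=T_{(\lambda+\mu)y}$ gives $\delta_i\delta_j=\binom{i+j}{i}\delta_{i+j}$. By Lucas' congruence for binomial coefficients it follows that $(\delta_{p^e})^j=j!\,\delta_{jp^e}$ for $j \leq p$, and that $\delta_j=\prod_e \delta_{j_e p^e}$ if $j=\sum_e j_e p^e$ with $0 \leq j_e<p$. This is the second claim.
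\end{proof}


\section{Proof of the Theorem}


\subsection{The size is less than three}

Let $R_a$ and $I_a$ be as in the introduction. The defining polynomial is linear in $u_1$ with coprime coefficients, so $R_a$ is a domain of dimension five. Since $R_a/I_a=k[u_1,u_2,u_3]$, the ideal $I_a$ is prime of height two. The hypersurface is smooth outside $V(I_a)$, hence normal by Serre's criterion.

The following is the argument of Hochster and Huneke mentioned above.

\begin{prop} \label{upper}
If $q \geq a$ is a power of $p$, then $\size(I_a) \leq \log_q(q^3-1)$.
\end{prop}

\begin{proof}
Write $R=R_a$, $I=I_a$ and $J_n=(x_1^{q^n},x_2^{q^n},x_3^{q^n})$. Multiplying the defining equation by $(x_1x_2x_3)^{q-a}$ gives $(x_1x_2x_3)^{q-1} \in J_1$. Applying the Frobenius, we get $(z_1z_2z_3)^{q-1} \in J_{n+1}$ for $z_i=x_i^{q^n}$.

List the $q^3$ monomials in $z_1,z_2,z_3$ with exponents less than $q$ by decreasing degree, and adjoin them to $J_{n+1}$ one at a time. This is a filtration of $R/J_{n+1}$ whose factors are quotients of $R/J_n$, and the first factor is zero. By induction, $\QL_I(R/J_n) \leq (q^3-1)^n$. If $q^{n-1}<t \leq q^n$, then $J_n \subseteq I^t$, and therefore
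\[\QL_I(R/I^t) \leq (q^3-1)^n \leq (q^3-1)\, t^{\log_q(q^3-1)}. \qedhere\]
\end{proof}


\subsection{Twistable bundles}

The lower bound rests on the following notion.

\begin{defi}
A vector bundle $\E \neq 0$ on $\PP$ is called \emph{twistable} if there are polynomials
\[g_{ij}(\varepsilon)=1+\sum_{d=1}^{p-1} g_{ij,d}\,\varepsilon^d, \qquad g_{ij,d} \in \Gamma\bigl(U_{ij},\END(\E)(-3d)\bigr),\]
in a central variable $\varepsilon$, such that
\[g_{12}\,g_{23}\,g_{31} \equiv \exp(-\eta\varepsilon) \pmod{\varepsilon^p}.\]
\end{defi}

A trivial bundle is not twistable, since $\eta$ is non-zero in $H^2(\O(-3))$. Nevertheless, we will see that there are twistable bundles which need hardly more generators than a trivial bundle of the same rank.

\begin{lemma} \label{simple}
Let $\rho$ be a positive multiple of $p$. There is a vector bundle $\cS$ of rank $\rho$, generated by $\rho+1$ global sections, such that
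\[\eta \cdot \id_{\cS}=\gamma_{12}+\gamma_{23}+\gamma_{31}\]
for some $\gamma_{ij} \in \Gamma(U_{ij},\END(\cS)(-3))$.
\end{lemma}

\begin{proof}
Choose $\rho+1$ distinct monomials of some degree $d \geq 1$, among them $x_1^d,x_2^d,x_3^d$. They have no common zero, so they define an exact sequence of vector bundles
\[0 \to \O(-d) \to \O^{\rho+1} \to \cS \to 0,\]
and $H^0(\cS)=k^{\rho+1}$. An endomorphism of $\cS$ therefore lifts to a constant matrix, which acts on $\O(-d)$ by a scalar. Since the monomials are linearly independent, the matrix equals this scalar. Hence $H^0(\END(\cS))=k \cdot \id$.

By Serre duality (\cite[III.7]{Har}), the trace form induces a perfect pairing
\[H^2\bigl(\END(\cS)(-3)\bigr) \times H^0\bigl(\END(\cS)\bigr) \to H^2(\O(-3)).\]
The class of $\eta \cdot \id$ pairs with $\id$ to $\rho\eta=0$. Thus it is zero.
\end{proof}

\begin{prop} \label{exist}
For every positive multiple $\rho$ of $p$ there is a twistable bundle of rank $\rho^{p-1}$ which is generated by $(\rho+1)^{p-1}$ global sections.
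\end{prop}

\begin{proof}
The bundle $\O$ with $g_{ij}=1$ satisfies the required congruence modulo $\varepsilon$. Assume that $\E$ and $g_{ij}$ satisfy it modulo $\varepsilon^d$, where $1 \leq d<p$. Then
\[g_{12}\,g_{23}\,g_{31} \equiv \exp(-\eta\varepsilon)+\zeta\varepsilon^d \pmod{\varepsilon^{d+1}}\]
for some $\zeta \in \Gamma(U,\END(\E)(-3d))$. Clearing denominators, write $\zeta=\eta^N\theta$, where $N \geq 1$ and $\theta$ is a global section of $\END(\E)(3N-3d)$. With $\cS$ and $\gamma_{ij}$ as in Lemma \ref{simple}, put
\[\E'=\E \otimes \phi_N^*\cS, \qquad g'_{ij}=g_{ij} \otimes \id-(\theta \otimes \phi_N^*\gamma_{ij})\,\varepsilon^d.\]
The three correction terms have sum $(\theta \otimes \eta^N \id)\,\varepsilon^d=(\zeta \otimes \id)\,\varepsilon^d$. Hence $\E'$ and $g'_{ij}$ satisfy the congruence modulo $\varepsilon^{d+1}$. After $p-1$ such steps we have a twistable bundle. Each step multiplies the rank by $\rho$ and the number of generating sections by $\rho+1$.
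\end{proof}


\subsection{Tensor products of Frobenius pullbacks}

From now on we fix a twistable bundle $\E$ of rank $r$, together with polynomials $g_{ij}$ and non-zero generating sections $\sigma_1,\dotsc,\sigma_m$. For $n \geq 1$ put
\[\E_n=\E \otimes \phi_p^*\E \otimes \cdots \otimes \phi_{p^{n-1}}^*\E.\]
This bundle has rank $r^n$ and is generated by the $m^n$ sections $\sigma_{i_0} \otimes \phi_p^*\sigma_{i_1} \otimes \cdots \otimes \phi_{p^{n-1}}^*\sigma_{i_{n-1}}$. Let $E_n \subseteq \Gamma_*(\PP,\E_n)$ be the graded $A$-submodule which they generate. It is essential that we work with $E_n$, since the module of all sections may need many more generators.

\begin{lemma} \label{kappa}
There is an integer $\kappa \geq 1$ such that for all $n \geq 1$ and $d \geq \kappa p^{n-1}$ we have:
\begin{enumerate}
\item $H^1(\END(\E_n)(d))=0$.
\item $H^0(\E_n(d)) \subseteq E_n$.
\end{enumerate}
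\end{lemma}

\begin{proof}
Choose a resolution of $\E$ extending the surjection $\O^m \to \E$, and any resolution of $\END(\E)$. Let $c \geq 1$ be an integer such that all line bundles in them have degree at least $-c$. By pulling back and tensoring we get resolutions of $\E_n$ and of $\END(\E_n)=\bigotimes_{e<n}\phi_{p^e}^*\END(\E)$, the former extending $\O^{m^n} \to \E_n$. All line bundles in them have degree at least $-c(1+p+\cdots+p^{n-1}) \geq -2cp^{n-1}$. Line bundles of non-negative degree have no $H^2$, so Lemma \ref{res} shows that $\kappa=2c$ works.
\end{proof}

It is convenient to treat all $n$ at once. Tensoring with the non-zero section $\phi_{p^n}^*\sigma_1$ is an injective map $\E_n \to \E_{n+1}$ which takes $E_n$ into $E_{n+1}$. Using these maps as inclusions, we form the graded $K$-module
\[V=\bigcup_n \Gamma_*(U,\E_n)\]
and its graded $A$-submodule $E=\bigcup_n E_n$. An element $b$ of $\Gamma_*(U,\END(\E_n))$ acts on $\Gamma_*(U,\E_{n'})$ for $n' \geq n$ by $b \otimes \id$, compatibly with the inclusions. In this way the rings $\Gamma_*(U,\END(\E_n))$ become an increasing chain of subrings of $\End_K(V)$.

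\begin{cor} \label{stable}
Let $b \in H^0(\END(\E_n)(d))$ with $d \geq \kappa p^{n-1}$. Then $b(E_{n'}) \subseteq E_{n'}$ for all $n' \geq n$, and hence $b(E) \subseteq E$.
\end{cor}

\begin{proof}
The generators of $E_n$ have degree zero, so $b$ maps them into $H^0(\E_n(d)) \subseteq E_n$. The module $E_{n'}$ is spanned by tensor products of elements of $E_n$ with generating sections of the remaining factors. Thus it is preserved by $b \otimes \id$.
\end{proof}


\subsection{Twistable bundles yield modules}

Fix $\kappa$ as in Lemma \ref{kappa} and an integer $a \geq \kappa+3$. We put
\[s=a-3, \qquad y=(x_1^a,x_2^a,x_3^a), \qquad f=(x_1x_2x_3)^{a-1}=\eta\, y_1y_2y_3,\]
and we grade $V[\tau]$ by $\deg \tau_l=s$. Our goal is to make $E[\tau]$ an $R_a$-module. In other words, we look for commuting $A$-linear operators $u_1,u_2,u_3$ with $\sum_l y_l u_l=f$.

Over each chart there is an obvious solution. The triple
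\[w_i=\frac{f}{y_i}\,e_i+y \times \tau\]
has components $w_{i,l} \in A[x_i^{-1}][\tau]$, homogeneous of degree $2a-3$, and $\sum_l y_l w_{i,l}=f$. We will conjugate these three solutions into a single one.

For $d \geq 1$ let $\nu(d)$ be the number of digits of $d$ in base $p$, so that $p^{\nu(d)-1} \leq d<p^{\nu(d)}$. Since $s \geq \kappa$, we have
\begin{equation} \label{slack}
sd \geq \kappa p^{\nu(d)-1}.
\end{equation}

\begin{defi}
For an open set $W \supseteq U$ let $G(W)$ be the set of operators on $V[\tau]$ of the form
\[1+\sum_{\alpha \neq 0} b_\alpha\partial^{(\alpha)}, \qquad b_\alpha \in \Gamma\bigl(W,\END(\E_{\nu(|\alpha|)})(s|\alpha|)\bigr).\]
\end{defi}

These operators are $K$-linear and preserve degrees. Since $\nu$ is non-decreasing, \eqref{rules} shows that $G(W)$ is closed under composition. It is complete with respect to the filtration by order, and the geometric series shows that it is a group.

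\begin{lemma} \label{cocycle}
There are $C_{ij} \in G(U_{ij})$ such that $C_{12}C_{23}C_{31}=1$ and $C_{ij}\,w_{j,l}=w_{i,l}\,C_{ij}$ for $l=1,2,3$.
\end{lemma}

\begin{proof}
Given $ij$, let $h$ be the third index. Then $y \times e_h=y_je_i-y_ie_j$, so that
\[y \times (\eta y_h e_h)=\frac{f}{y_i}\,e_i-\frac{f}{y_j}\,e_j=w_i-w_j.\]
Hence the translation $T_{ij}=T_{\eta y_h e_h}$ satisfies $T_{ij}\,w_{j,l}=w_{i,l}\,T_{ij}$. It lies in $G(U_{ij})$, because $\eta y_h=x_h^{a-1}/(x_ix_j)$ is a section of $\O(s)$ over $U_{ij}$. However, $T_{12}T_{23}T_{31}=T_{\eta y}$, and we have to correct this.

Let $\delta_j$ be the operators attached to $y$ in Lemma \ref{digits}. For $e \geq 0$ put
\[D_{ij}^{(e)}=1+\sum_{d=1}^{p-1} (\phi_{p^e}^*g_{ij,d})\,(\delta_{p^e})^d,\]
where $\phi_{p^e}^*g_{ij,d}$ acts on the last tensor factor $\phi_{p^e}^*\E$ of $\E_{e+1}$. The $d$th summand has order $dp^e$, its coefficients have degree $(a-3)dp^e$, and $\nu(dp^e)=e+1$. Thus $D_{ij}^{(e)} \in G(U_{ij})$. Since $(\delta_{p^e})^p=0$, we may substitute $\delta_{p^e}$ for $\varepsilon$ in the pullback of the congruence satisfied by the $g_{ij}$. This gives
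\[D_{12}^{(e)}D_{23}^{(e)}D_{31}^{(e)}=\exp\bigl(-\eta^{p^e}\delta_{p^e}\bigr).\]
Operators with different superscripts $e$ commute, since their coefficients act on different tensor factors. The product $D_{ij}=\prod_e D_{ij}^{(e)}$ converges in $G(U_{ij})$, and the second part of Lemma \ref{digits} yields
\[D_{12}D_{23}D_{31}=\prod_e \exp\bigl((-\eta)^{p^e}\delta_{p^e}\bigr)=T_{-\eta y}.\]
By the first part of that lemma, $D_{ij}$ commutes with every $w_{j,l}$. The $T_{ij}$ have scalar coefficients and are therefore central in $G(U)$. It follows that $C_{ij}=T_{ij}D_{ij}$ has the required properties.
\end{proof}

\begin{lemma} \label{trivial}
There are $H_i \in G(U_i)$ such that $H_iC_{ij}=H_j$.
\end{lemma}

\begin{proof}
Assume that, for some $d \geq 1$, the operators $C_{ij}-1$ have no terms of order less than $d$. This holds for $d=1$. For $|\alpha|=d$ let $c_{ij,\alpha}$ be the coefficient of $\partial^{(\alpha)}$ in $C_{ij}$. From $C_{12}C_{23}C_{31}=1$ we get $c_{12,\alpha}+c_{23,\alpha}+c_{31,\alpha}=0$. By \eqref{slack} and Lemma \ref{kappa}, the bundle $\END(\E_{\nu(d)})(sd)$ has no $H^1$. Hence $c_{ij,\alpha}=b_{j,\alpha}-b_{i,\alpha}$ for sections $b_{i,\alpha}$ of this bundle over $U_i$. Put
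\[B_i^{(d)}=1+\sum_{|\alpha|=d} b_{i,\alpha}\partial^{(\alpha)} \in G(U_i).\]
The operators $B_i^{(d)}C_{ij}(B_j^{(d)})^{-1} \in G(U_{ij})$ again have product $1$, and they agree with $1$ in orders less than $d+1$. Repeat the argument with them. The limits $H_i=\lim_d B_i^{(d)} \cdots B_i^{(1)}$ exist in $G(U_i)$ and satisfy $H_iC_{ij}H_j^{-1}=1$.
\end{proof}

\begin{prop} \label{module}
The $A$-module structure of $E[\tau]$ extends to an $R_a$-module structure in which $u_l$ acts by an operator of degree $2a-3$ of the form
\[u_l=(y \times \tau)_l+\sum_\alpha b_{l,\alpha}\partial^{(\alpha)}.\]
Moreover, $b_{l,\alpha}(E_n) \subseteq E_n$ whenever $|\alpha|+1<p^n$.
\end{prop}

\begin{proof}
By Lemmas \ref{cocycle} and \ref{trivial}, we have
\[H_j\,w_{j,l}\,H_j^{-1}=H_iC_{ij}\,w_{j,l}\,C_{ij}^{-1}H_i^{-1}=H_i\,w_{i,l}\,H_i^{-1}.\]
Let $u_l$ be this operator on $V[\tau]$, which does not depend on $i$. The $u_l$ are $K$-linear of degree $2a-3$, commute with each other and satisfy $\sum_l y_lu_l=f$, since all this holds for the $w_{i,l}$.

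By \eqref{rules} we have $H_i\tau_lH_i^{-1}=\tau_l+H'H_i^{-1}$, where $H'$ is obtained from $H_i$ by replacing each $\partial^{(\alpha)}$ with $\partial^{(\alpha-e_l)}$. The coefficient of $\partial^{(\alpha)}$ in $H'$, and hence in $H'H_i^{-1}$, lies in $\Gamma_*(U_i,\END(\E_{\nu(|\alpha|+1)}))$. Therefore $u_l$ has the stated form with
\[b_{l,\alpha} \in \Gamma\bigl(U_i,\END(\E_{\nu(|\alpha|+1)})(2a-3+s|\alpha|)\bigr).\]
The coefficients are determined by the operator, so this holds for $i=1,2,3$ simultaneously. Thus $b_{l,\alpha}$ is a global section. Its degree is at least $s(|\alpha|+1)$. By \eqref{slack} and Corollary \ref{stable}, it preserves $E$, as well as $E_n$ for $n \geq \nu(|\alpha|+1)$. Since $y \times \tau$ has components in $A[\tau]$, the $u_l$ preserve $E[\tau]$.
\end{proof}


\subsection{The size approaches three}

\begin{prop} \label{lower}
Let $a \geq \kappa+3$, $n \geq 1$ and $q=p^n$. There is a non-zero finite-dimensional $R_a$-module $N_n$, killed by $I_a^{sq}$ and by a power of $(u_1,u_2,u_3)$, such that
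\[\frac{\dim_k N_n}{\dim_k (N_n/I_aN_n)} \geq \frac{1}{720}\, q^{\,3-\log_p(m/r)}.\]
Consequently, $\size(I_a) \geq 3-\log_p(m/r)$.
\end{prop}

\begin{proof}
The $R_a$-module $M=E[\tau]$ lives in non-negative degrees, and all $x_l$ and $u_l$ raise degrees. Hence $M_{\geq sq}$ is a submodule. We claim that $E_n[\tau]+M_{\geq sq}$ is a submodule as well. Consider an element $v\tau^\beta$ with $v \in E_n$ homogeneous. If $|\beta|+1 \geq q$, then $u_l(v\tau^\beta)$ has degree at least $s|\beta|+2a-3 \geq sq$. If $|\beta|+1<q$, then only those $b_{l,\alpha}$ with $|\alpha|+1<q$ contribute to $u_l(v\tau^\beta)$, which therefore lies in $E_n[\tau]$ by Proposition \ref{module}. This proves the claim.

Let $N_n=(E_n[\tau]+M_{\geq sq})/M_{\geq sq}$. As an $A$-module it is $E_n[\tau]/E_n[\tau]_{\geq sq}$. It is finite-dimensional, and the statements about its annihilator hold for degree reasons.

The $A$-module $E_n$ has $m^n$ generators, and only the monomials $\tau^\beta$ with $|\beta|<q$ survive in $N_n$. Hence
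\[\dim_k(N_n/I_aN_n) \leq m^nq^3.\]
Among the generators of $E_n$ there are $r^n$ which form a basis of the generic fiber of $\E_n$. They have degree zero and span a free $A$-submodule. Their products with the monomials $x^\alpha\tau^\beta$, where $|\alpha|+|\beta|<q$, have degree less than $sq$ and thus remain linearly independent in $N_n$. Hence
\[\dim_k N_n \geq r^n\binom{q+5}{6} \geq \frac{r^nq^6}{720}.\]
Since $(m/r)^n=q^{\log_p(m/r)}$, this gives the inequality. By Lemma \ref{test}, its right hand side is a lower bound for $\QL_{I_a}(R_a/I_a^{sq})$. As $s$ does not depend on $n$, the bound on the size follows.
\end{proof}

We can now conclude.

\begin{thm} \label{main}
We have $\size(I_a)<3$ for all $a \geq 2$, and $\size(I_a) \to 3$ for $a \to \infty$. In particular, $\size(I_a)$ is not an integer when $a$ is large, and these sizes take infinitely many values.
\end{thm}

\begin{proof}
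The first assertion is Proposition \ref{upper}. Let $\rho$ be a positive multiple of $p$. Proposition \ref{lower}, applied to the bundle of Proposition \ref{exist}, gives
\[\size(I_a) \geq 3-(p-1)\log_p(1+1/\rho)\]
for all sufficiently large $a$. The right hand side tends to $3$ for $\rho \to \infty$.
\end{proof}

\begin{rem}
One motivation for the size is that it bounds the arithmetic rank from below. In our examples it does better than local cohomology. Indeed, the defining equation says that the class of $\eta$ in $H^3_{I_a}(R_a)$ is zero. By Frobenius the same holds for all $\eta^{p^e}$, and these classes generate the module. Thus $H^3_{I_a}(R_a)=0$, and the height, the superheight and the cohomological dimension of $I_a$ all equal $2$. On the other hand, if $I_a$ were the radical of an ideal $J$ with two generators, then $R_a/J^t$ would be filtered by $O(t^2)$ quotients of $R_a/J$, and Remark \ref{basic} would give $\size(I_a) \leq 2$. So $I_a$ has arithmetic rank $3$ for large $a$.
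\end{rem}


\section{Examples and variants}


\subsection{An explicit example}

\begin{ex}
Let $p=\rho=2$. In Lemma \ref{simple} we may use the monomials $x_1,x_2,x_3$, and the proof of Proposition \ref{exist} consists of a single step with $\zeta=\eta$ and $N=1$. Thus the bundle $\E$ in the Euler sequence
\[0 \to \O(-1) \to \O^3 \to \E \to 0\]
is twistable, with $r=2$ and $m=3$.

Here Lemma \ref{kappa} holds with $\kappa=3$. Indeed, $\E^\vee \cong \E(-1)$, so that $\END(\E_n) \cong (\E_n \otimes \E_n)(1-2^n)$. In the resolution of this bundle obtained from the Euler sequence, the line bundles in $F_1$ have degrees $1-2^n-2^e$ with $e<n$. In the resolution of $\E_n$, the line bundles in $F_2$ have degrees $-2^e-2^{e'}$ with $e<e'<n$. All these degrees are at least $-3 \cdot 2^{n-1}$, and Lemma \ref{res} applies.

We may therefore take $a=6$. By Proposition \ref{lower}, and Proposition \ref{upper} with $q=8$, the ideal $I=(x,y,z)$ of
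\[\mathbb{F}_2[x,y,z,u,v,w]/(x^5y^5z^5+x^6u+y^6v+z^6w)\]
satisfies
\[2.41<\log_2(16/3) \leq \size(I) \leq \log_8 511<2.9992.\]
\end{ex}


\subsection{Local rings and larger heights}

\begin{thm}
Let $k$ be a field of characteristic $p>0$, let $h \geq 2$ be an integer and $0<\epsilon<1$. Then there are a complete noetherian normal local domain $S$ with coefficient field $k$ and a prime ideal $P \subseteq S$ of height $h$ such that
\[h+1-\epsilon<\size(P)<h+1.\]
\end{thm}

\begin{proof}
By Proposition \ref{exist} we may choose $\E$ with $\log_p(m/r)<\epsilon$. Let $a \geq \kappa+3$ and $c=h-2$. Put $R'=R_a[z_1,\dotsc,z_c]$ and $I'=I_aR'+(z_1,\dotsc,z_c)$. Let $S$ be the completion of $R'$ at the ideal generated by all variables, and $P=I'S$. Since $R'$ is normal and of finite type over $k$, the ring $S$ is a normal domain, of dimension $5+c$. Since $S/P=k[[u_1,u_2,u_3]]$, the ideal $P$ is prime of height $h$.

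The module $R'/I'^{\,t}$ is a quotient of $(R_a/I_a^t)[z_1,\dotsc,z_c]/(z_1^t,\dotsc,z_c^t)$. The latter is filtered by $t^c$ copies of $R_a/I_a^t$ on which the $z_i$ act as zero. By Remark \ref{basic} and Proposition \ref{upper},
\[\size(P) \leq \size(I') \leq c+\size(I_a)<h+1.\]

For the lower bound, take $N_n$ and $q=p^n$ from Proposition \ref{lower} and put
\[N'_n=N_n \otimes_k k[z_1,\dotsc,z_c]/(z_1^q,\dotsc,z_c^q).\]
All variables act nilpotently on $N'_n$, so it is an $S$-module. It is killed by $P^{(s+c)q}$, has dimension $q^c\dim_k N_n$, and $N'_n/PN'_n=N_n/I_aN_n$. Now Lemma \ref{test} gives $\size(P) \geq c+3-\log_p(m/r)>h+1-\epsilon$.
\end{proof}

\begin{rem}
No size lies strictly between $0$ and $1$. Indeed, if $\ell=\QL_I(R/I^t)<t$ for some $t$, then $I^\ell \subseteq I^t$, so that the powers of $I$ stabilize and $\size(I)=0$. Thus $(1,2)$ is the only interval between consecutive integers for which we do not know whether it contains a size. We also do not know the exact value of $\size(I_a)$ for large $a$, nor whether non-integral sizes occur in noetherian $\mathbb{Q}$-algebras.
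\end{rem}


\end{document}
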